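# Boundary entropy and plateau transitions in fractional quantum Hall liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conductance plateaux of a point contact in a fractional quantum Hall (FQH) liquid are studied without assuming a form for the tunneling. We show that at any conformal fixed point free of shot noise the conductance $G$ is a rational multiple of $e^2/h$. For co-propagating edge modes its denominator is at most $g^2$, where $\ln g$ is the boundary entropy in excess of that of the insulator. The $g$-theorem then gives a nonperturbative selection rule: a transition from a hierarchy plateau to another noiseless plateau lowers $G$ at least to the filling factor of the parent state. A corresponding bound holds for the Jain states with counter-propagating modes, and both bounds are attained. For $\nu=m/(2m\pm1)$ we also list the transitions driven by one relevant operator at a time. They include a plateau at $G=1/5$ in the $\nu=3/7$ liquid, outside the Jain sequence.

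## I. INTRODUCTION

An FQH liquid is incompressible, so its low-energy current flows in chiral edge modes [1]. In the hierarchy states [2] and the Jain states $\nu=m/(mp+\chi)$ [3], with $p$ even and $\chi=\pm1$, each edge carries several such modes. A quantum point contact (QPC) can reflect some of them and transmit the others. Its conductance then shows plateaux below the bulk value.

Experiments show a variety of such plateaux. At $\nu=2/5$ there is one at $G=1/3$, near which the shot noise reveals the charge $e/3$ [4]. At $\nu=2/3$ both $G=1/3$ [5] and $G=1/2$ [6] have been seen. At $\nu=3/7$ the backscattered charge rises from $e/7$ to $2e/7$ or more on cooling [7].

Imura proposed a selection rule for these plateaux [8], extending work with Nomura [9]. He retained the tunneling of elementary quasiparticles (Class [I]) and of the quasiparticle of charge $\nu$ (Class [II]). Making assumptions about their amplitudes, he found transitions down the sequence $j/(jp+\chi)$ or directly to the insulator. Moore and Wen classified Gaussian fixed points by matrices with rational elements, and noted that their class of boundary conditions is not complete [10]. Later work explained particular plateaux by coherent or equilibrated edge models [11–13]. Each of these results starts from a specific description of the scattering.

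This paper derives a selection rule that needs no such description. We prove that the entropy of a noiseless contact bounds the denominator of its conductance. The tunneling may be arbitrary, and the neutral modes may scatter in a non-Gaussian way.

Several ingredients come from earlier work. Fendley, Fisher and Nayak computed the entropy lost when a QPC closes completely [14]. For free bosons, $g$ is known to be given by lattice indices [15]. Lower bounds on $g$ that do not involve the conductance appear in Refs. [16,17], and bounds on energy and charge transmission in Ref. [18]. Our proof adapts the twist operator of Lieb, Schultz and Mattis [19], and the result is an analogue for junctions of the Tao–Wu bound on the bulk degeneracy [20]. To our knowledge the bound on the denominator and the resulting rule are new.

## II. MODEL

We set $e=\hbar=1$ and measure $G$ in units of $e^2/h$. Let $j_1(t)$ and $j_2(t)$ be the charge currents that reach the QPC at time $t$ from the left and from the right. Let $\bar j_1(t)$ and $\bar j_2(t)$ be those that leave toward the left and the right. The incoming currents obey

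$$
\langle j_a(t)j_b(0)\rangle=-\frac{\nu\,\delta_{ab}}{4\pi^2(t-i0)^2},\qquad
[j_a(t),j_b(t')]=\frac{i\nu}{2\pi}\delta_{ab}\,\delta'(t-t'), \tag{1}
$$

and so do the outgoing ones. We write $j(h)=\int dt\,h(t)j(t)$.

We fold the bar at the QPC, so that $x>0$ is the distance from it. The QPC samples the fields only at $x=0$, so each eigenmode can be rescaled to unit velocity. A Class [II] quasiparticle crosses the left liquid at distance $x$ through the operator $e^{i\Theta(x,t)}$, where

$$
\partial_t\Theta(x,t)=2\pi\,[\,j_1(t+x)-\bar j_1(t-x)\,]. \tag{2}
$$

This is a local operator whatever happens at the QPC.

We consider two families of liquids.

**(a) Hierarchies with co-propagating modes.** The $K$-matrix is tridiagonal, with off-diagonal elements $-1$ and diagonal elements $p_1,\dots,p_m$. Here $p_1\ge3$ is odd and the other $p_j\ge2$ are even. The charge vector is $\mathbf t=(1,0,\dots,0)^T$. The ancestors of the state have filling factors $\nu_j=n_j/D_j$, where $D_j$ is the $j$-th leading minor of $K$ and $\nu_m=\nu$. With $n_0=0$ and $D_0=1$,

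$$
n_jD_{j-1}-n_{j-1}D_j=1,\qquad D_j>D_{j-1}. \tag{3}
$$

The Jain states with $\chi=1$ have $p_1=p+1$ and all other $p_j=2$.

**(b) Jain states with $\chi=-1$.** We take these at the Kane–Fisher–Polchinski fixed point [21]. There the charge mode decouples from counter-propagating $SU(m)_1$ neutral modes, as in the scaling dimensions used in Ref. [8].

Let $\ell$ be the smallest charge of a local field made only of incoming modes. In family (a) the electron is such a field, so $\ell=1$. In family (b) the neutral part must cancel, which takes $m$ electrons, so $\ell=m$.

We will need the fixed points obtained by pinning. Integrating out $x>0$ leaves the action

$$
\frac1{4\pi}\int\frac{d\omega}{2\pi}\,|\omega|\,\phi^\dagger M\phi
$$

for the $m$ backscattering phases. The tunneling operators are $\cos(l\cdot\phi+\text{const})$ with $l\in\mathbb Z^m$. In family (a), $M=K$. For Jain states of either chirality, in the basis $\mathbf t=(1,\dots,1)^T$,

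$$
M=I_m+r\,\mathbf t\mathbf t^T,\qquad r=p+\frac{\chi-1}{m}. \tag{4}
$$

A relevant cosine grows until it pins its argument [22]. The phases left free span a primitive sublattice $\Lambda\subset\mathbb Z^m$. Let the columns of $E$ be a basis of $\Lambda$, and put $M_\Lambda=E^TME$ and $\mathbf t_\Lambda=E^T\mathbf t$. Restricting the action to $\Lambda$ gives

$$
G=\mathbf t_\Lambda^TM_\Lambda^{-1}\mathbf t_\Lambda,\qquad
\Delta=l^TM_\Lambda^{-1}l,\qquad
q=\mathbf t_\Lambda^TM_\Lambda^{-1}l,\qquad
g^2=\det M_\Lambda . \tag{5}
$$

Here $\Delta$ and $q$ are the dimension and charge of a remaining tunneling operator $l$, written in the dual basis. The factor $g$ is the Affleck–Ludwig degeneracy [23], normalized to 1 for the insulator. To obtain the last formula, note that pinning a primitive $l$ multiplies $g^2$ by $\Delta$ [24]. By the cofactor formula it multiplies $\det M_\Lambda$ by the same number.

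The choice $\Lambda=\mathbb Z^j$ gives $G=\nu_j$ and $g^2=D_j$ in family (a). For Jain states it gives

$$
G_j=\frac{j}{jr+1},\qquad g^2=jr+1. \tag{6}
$$

For $\chi=1$ these are the plateaux of Ref. [8]. For $\chi=-1$ and $0<j<m$, the values $j/(jp-1)$ listed there exceed $\nu$, and they must be replaced by $G_j$. At $\nu=2/3$ one recovers the known value $G_1=1/2$ [6,12,13].

## III. HYPOTHESES

Reference [8] distinguishes three cases: [A] widely separated Class [I] amplitudes, [B] comparable ones, and [C] an appreciable Class [II] amplitude. We assume nothing about the amplitudes or about which operators are present. We use the following hypotheses instead.

**1. A plateau is a unitary conformal boundary condition that conserves charge and has finite $g$.**

We may take its vacuum $|0\rangle$ to be unique, since a direct sum can be treated term by term. We use three standard properties of such a theory [23,25,26].

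*Locality.* Spacelike separated fields commute. In particular, $j_1(t')$ commutes with $\bar j_a(t)$ for $t<t'$. A local operator that annihilates $|0\rangle$ vanishes (the Reeh–Schlieder property).

*Entropy.* Let $\mathcal E(x)$ be the energy density at $t=0$. The eigenvalues of $L_0=\frac12\int_0^\infty dx\,(1+x^2)\mathcal E(x)$ are the boundary scaling dimensions. With $Z(\beta)=\mathrm{Tr}\,e^{-\beta L_0}$,

$$
g^2=\lim_{\beta\to0}Z(\beta)/Z_{\rm ins}(\beta), \tag{7}
$$

where $Z_{\rm ins}$ refers to the insulator. We take all traces at total charge zero. This does not affect the ratio, because the total charge is carried by a free mode that the QPC does not scatter.

*Incoming fields.* Their correlation functions do not depend on the boundary condition. The neutral states that they create from $|0\rangle$ therefore form a subspace $\mathcal V$, invariant under $L_0$, whose partition function $Z_{\mathcal V}$ is the same for every plateau. It obeys

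$$
\lim_{\beta\to0}Z_{\mathcal V}/Z_{\rm ins}=1/\ell . \tag{8}
$$

Indeed, in family (a) $\mathcal V$ is the whole neutral spectrum of the insulator. In family (b) the two halves of the insulator carry charges $(Q,-Q)$. The $m$ residues of $Q$ modulo $m$ have equal weight as $\beta\to0$, and $\mathcal V$ is the residue zero.

Charge conservation means $j_1+j_2=\bar j_1+\bar j_2$. The Kubo formula and conformal invariance give

$$
\langle j_1(t)\bar j_2(0)\rangle=\frac G\nu\langle j_1(t)j_1(0)\rangle . \tag{9}
$$

Positivity of the correlators of $j_1-\bar j_1$ and $j_1-\bar j_2$ then gives $0\le G\le\nu$.

**2. The plateau is noiseless.**

A weak voltage pulse at zero temperature prepares the state $e^{ij_1(h)}|0\rangle$. Define

$$
\hat\jmath=\bar j_2-(G/\nu)\,j_1 ,
$$

and let $\hat\jmath^{(+)}$ be its energy-lowering part. To second order in $h$, the excess noise of the transmitted current, integrated over frequency, is proportional to

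$$
\mathcal N[h]=\int dt\,\big\|\hat\jmath^{(+)}(t)\,j_1(h)|0\rangle\big\|^2 . \tag{10}
$$

Equation (9) has been used here to subtract the mean current. We assume that $\mathcal N$ vanishes.

This is a single condition. As for energy transmission [27], $\mathcal N$ is fixed by a three-point function, so it is a constant times the energy of the pulse. Every pinned fixed point satisfies the condition, because its outgoing currents are linear in the incoming ones. Fixed points with non-Gaussian scattering in a decoupled neutral sector satisfy it too.

**3. A transition is a boundary RG flow.**

No localized degrees of freedom are added along it. By the $g$-theorem [28], $g$ decreases strictly.

## IV. RG FLOW AND CRITICAL PHENOMENA

### A. The denominator of a plateau

We now prove the following statement.

*Under hypotheses 1 and 2 the conductance is rational. If $G/\ell=n/D$ in lowest terms, then*

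$$
D\le \ell\,g^2 . \tag{11}
$$

The idea is that a twist by one flux quantum pumps the charge $G$, while the states of $\mathcal V$ have quantized charge. Repeated twists therefore produce $D$ orthogonal copies of $\mathcal V$.

**Step 1. The charge currents have c-number commutators.**

Take $h$ of compact support. By hypothesis 2, $\hat\jmath^{(+)}(t)j_1(h)|0\rangle=0$. Hence the vector $\hat\jmath(t)j_1(h)|0\rangle$ contains only terms $e^{i\omega t}$ with $\omega\ge0$. The same holds for $j_1(h)\hat\jmath(t)|0\rangle$, because the energy is positive.

Their difference is thus the boundary value of a function analytic in the upper half of the $t$-plane. By locality it vanishes when $t$ precedes the support of $h$, so it vanishes for all $t$. The Reeh–Schlieder property gives $[\hat\jmath(t),j_1(h)]=0$. With Eq. (1) and charge conservation this becomes

$$
[j_1(t),\bar j_1(t')]=\frac{i(\nu-G)}{2\pi}\,\delta'(t-t'). \tag{12}
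$$

**Step 2. The twist operator carries charge $G$.**

Choose a smooth $f(x)$ with compact support in $x>0$ and $\int f\,dx=1$. Define the unitary operator

$$
U(t)=e^{i\Theta_f(t)},\qquad \Theta_f(t)=\int dx\,f(x)\Theta(x,t),\qquad U=U(0).
$$

It conserves the total charge. It obeys $\dot U(t)=i(\dot\Theta_f+c)U(t)$, where $c$ is a constant arising from the equal-time commutator $[\Theta_f,\dot\Theta_f]$.

Let $\eta(t)$ equal 1 for $|t|\le R$ and 0 for $|t|\ge R^2$. In between, let it be a smoothed version of $2-\ln|t|/\ln R$. Take $R$ larger than the support of $f$, and put

$$
w=\exp[\,2\pi i\,j_1(\eta)/\ell\,].
$$

By Eqs. (1), (2) and (12), conjugation by $w$ shifts $\dot\Theta_f$ by a c-number. At sufficiently early times $U(t)$ commutes with $w$, by locality. Integrating the equation of motion from such a time gives $wU(t)w^{-1}=e^{i\vartheta(t)}U(t)$, with

$$
\vartheta(t)=\frac{2\pi}{\ell}\int dx\,f(x)\,\big[\nu\,\eta(t+x)-(\nu-G)\,\eta(t-x)\big].
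$$

At $t=0$ this reads

$$
wUw^{-1}=e^{2\pi iG/\ell}\,U . \tag{13}
$$

**Step 3. The twisted copies of $\mathcal V$ are orthogonal.**

Let $A$ and $B$ be bounded operators built from incoming fields in a finite time interval. For large $R$ they commute with $w$, since the charges of these fields are multiples of $\ell$.

Moreover, $w^{\pm1}|0\rangle\to|0\rangle$ as $R\to\infty$. To see this, note that $\|j_1(\eta)|0\rangle\|^2$ is proportional to the Dirichlet integral of the harmonic extension of $\eta$ to a half-plane. This is at most the Dirichlet integral of the radial extension, which is $O(1/\ln R)$.

Equation (13) now gives, for any integer $s$,

$$
\langle A^\dagger U^sB\rangle=\lim_{R\to\infty}\langle wA^\dagger U^sBw^{-1}\rangle
=e^{2\pi isG/\ell}\langle A^\dagger U^sB\rangle .
$$

Vectors of the form $B|0\rangle$ are dense in $\mathcal V$. Therefore

$$
U^s\mathcal V\perp U^{s'}\mathcal V\qquad\text{unless}\qquad (s-s')\,G/\ell\in\mathbb Z. \tag{14}
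$$

**Step 4. Counting the states.**

Conjugation by $U$ shifts the currents by c-numbers on the support of $f$, away from the QPC. The energy density is quadratic in the currents there, so

$$
U^{-s}L_0U^s=L_0+s\mathcal A+s^2\epsilon ,
$$

where $\mathcal A$ is Hermitian and linear in the currents, and $\epsilon$ is a finite constant.

Let $|a\rangle$ run over an orthonormal eigenbasis of $\mathcal V$, with eigenvalues $h_a$. Let $D$ be the denominator of $G/\ell$, or any positive integer if $G$ is irrational. By Eq. (14), the vectors $U^s|a\rangle$ with $0\le s<D$ are orthonormal. So are the vectors $U^{-s}|a\rangle$.

For any orthonormal family, Peierls' inequality states that $Z\ge\sum_\psi e^{-\beta\langle\psi|L_0|\psi\rangle}$. We apply it to both families and take the mean:

$$
Z\ \ge\ \sum_{s=0}^{D-1}\sum_a e^{-\beta(h_a+\epsilon s^2)}\cosh\big(\beta s\langle a|\mathcal A|a\rangle\big)
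\ \ge\ Z_{\mathcal V}\sum_{s=0}^{D-1}e^{-\beta\epsilon s^2}. \tag{15}
$$

Letting $\beta\to0$ and using Eqs. (7) and (8) gives $g^2\ge D/\ell$. An irrational $G$ would make $g$ infinite. This proves Eq. (11).

Hypothesis 2 cannot be dropped. At $\nu=1$ a partially transmitting contact is a noisy fixed point with $g=1$ and any $G$ between 0 and 1.

### B. Successive transitions

Consider family (a). If a fraction $n/D$ lies strictly between $\nu_{i-1}$ and $\nu_i$, Eq. (3) gives

$$
\frac1{D_iD_{i-1}}=\Big(\nu_i-\frac nD\Big)+\Big(\frac nD-\nu_{i-1}\Big)\ge\frac1{DD_i}+\frac1{DD_{i-1}},
$$

so $D\ge D_i+D_{i-1}$. Every fraction in the interval $(\nu_{j-1},\nu]$ therefore has denominator at least $D_j$. Equation (11) then yields

$$
g^2<D_j\quad\Longrightarrow\quad G\le\nu_{j-1}. \tag{16}
$$

The plateau $\nu_j$ has $g^2=D_j$. By hypothesis 3, *every noiseless plateau reached from it has $G\le\nu_{j-1}$ and a denominator smaller than $D_j$.*

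The bound is attained. On the plateau $\nu_j$ the last elementary quasiparticle has dimension $D_{j-1}/D_j<1$, and pinning it leads to $\nu_{j-1}$.

For Jain states with $\chi=1$ we have $n/D\le\nu<1/p$, so $D-pn\ge1$. Equation (11) then implies

$$
g^2\ge\frac1{1-pG}, \tag{17}
$$

with equality on every plateau of Eq. (6).

Now consider family (b), with $k=mp-1$. A flow from the open contact ends with $g^2<k$.

We first exclude $G=\nu$. In that case $j_1-\bar j_2$ has vanishing two-point function, so $j_1=\bar j_2$. Hence $j_1$ commutes with all neutral currents, incoming or outgoing. Steps 2–4 can then be repeated with a Class [I] operator in place of $e^{i\Theta}$. The time derivative of its phase is $1/m$ times Eq. (2), plus neutral currents, so it carries the charge $\nu/m=1/k$. This gives $mk$ orthogonal copies of $\mathcal V$. Thus $g^2\ge k$, a contradiction.

We are left with $G/m=n/D<1/k$, so $D\ge nk+1$. Equation (11) gives $D<mk$, and hence $n\le m-1$. It follows that

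$$
G\le\frac{m(m-1)}{(m-1)k+1}=G_{m-1}. \tag{18}
$$

This bound is attained by pinning one Class [I] operator.

For the simplest liquids, the noiseless plateaux reached from the open contact are confined to these values:

| $\nu$ | allowed $G$ |
|---|---|
| $2/5$ | $1/3,\ 1/4,\ 0$ |
| $3/7$ | $2/5,\ 1/3,\ 1/4,\ 1/5,\ 1/6,\ 0$ |
| $2/3$ | $1/2,\ 2/5,\ 0$ |

The value $1/3$ is absent at $\nu=2/3$. This agrees with the fact that the observed plateau is noisy [5] and is attributed to edge reconstruction [29].

### C. Anomalous transitions

The bound allows values outside the Jain sequence, and some of them occur. We now find all flows from the open contact in which one strictly relevant operator dominates at a time. The operator may be a cosine $\cos(l\cdot\phi+\text{const})$, or the dual operator that releases a pinned phase. We take $p=2$, $m\ge2$ and either chirality, so that $1\le r\le2$. Lattices are identified up to permutations of the channels.

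The following fixed points appear.

| | $\Lambda$ | $G$ | $g^2$ |
|---|---|---|---|
| $\mathsf J_j$ | $\mathbb Z^j$ | $j/(jr+1)$ | $jr+1$ |
| $\mathsf N_j$ | $\{y\in\mathbb Z^j:\sum y^\alpha=0\}$ | $0$ | $j$ |
| $\mathsf X$ | $\mathbb Z(1,-1,0)\oplus\mathbb Z(0,0,1)$ | $1/(r+1)$ | $2r+2$ |
| $\mathsf Y$ | $\mathbb Z(1,-1,-1)$ | $1/(r+3)$ | $r+3$ |

The insulator is $\mathsf J_0=\mathsf N_1$. The points $\mathsf X$ and $\mathsf Y$ require $m\ge3$, in which case $r>1$.

**Pinning.** On $\mathsf J_j$, write $Q=\sum_\alpha l^\alpha$. Equation (5) gives

$$
\Delta=\Big(|l|^2-\frac{Q^2}{j}\Big)+\frac{Q^2}{j(jr+1)}. \tag{19}
$$

Let $\rho$ be the residue of $Q$ modulo $j$. The bracket equals $\rho(j-\rho)/j$ if the entries of $l$ differ by at most one. Otherwise it is larger by at least 2. Relevance therefore requires $\rho=0$, $1$ or $j-1$.

For $\rho=0$ only the Class [II] operator is relevant. In the other two cases the condition is $Q^2<jr+1$. Since $r\le2$, this leaves $Q=\pm1$, together with $Q=\pm2$ when $j=3$ and $r>1$.

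On $\mathsf N_j$ only the bracket in Eq. (19) remains, so only the elementary quasiparticles are relevant. On $\mathsf X$ we have $M_\Lambda=\mathrm{diag}(2,r+1)$, and the relevant vectors are $(1,0)$, $(0,1)$ and $(1,\pm1)$, up to sign. On $\mathsf Y$ one phase is left, and pinning it gives the insulator.

**Release.** The dual operator that enlarges $\Lambda$ to $\Lambda'$ has dimension $\det M_{\Lambda'}/\det M_\Lambda$. We check that this is never less than 1. Write

$$
\det M_{\Lambda'}=\sigma(1+r\gamma).
$$

Here $\sigma$ is the Euclidean Gram determinant of $\Lambda'$, and $\gamma$ is the squared length of the Euclidean projection of $\mathbf t$ onto $\Lambda'$. Both $\sigma$ and $\sigma\gamma$ are integers, and $\gamma$ cannot decrease when the lattice grows. By the Cauchy–Binet formula, $\sigma=1$ only for a coordinate sublattice.

- From $\mathsf J_j$: we have $\gamma\ge j$, so the determinant is at least $jr+1$.
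- From $\mathsf X$: we have $\gamma\ge1$. Either $\sigma\ge2$, or $\Lambda'=\mathbb Z^3$. In both cases the determinant is at least $2r+2$.
- From $\mathsf Y$: we have $\sigma\gamma\ge1$, which settles $\sigma\ge3$. The case $\sigma=1$ is impossible. For $\sigma=2$, the rank-two lattice $\Lambda'$ contains a unit vector, so $\gamma\ge1$ and the determinant is at least $2r+2\ge r+3$.
- From $\mathsf N_j$: add a vector $y=(y',y'')$, with $y'\in\mathbb Z^j$. The dimension is its squared distance from the span of $\Lambda$ in the metric $M$,

$$
\frac{(\sum y'^\alpha)^2}{j}+|y''|^2+r\,(\mathbf t\cdot y)^2\ \ge\ 1 . \tag{20}
$$

No release is relevant, and the complete list of transitions is as follows.

| transition | $\Delta$ | $q$ |
|---|---|---|
| $\mathsf J_j\to\mathsf J_{j-1}$ | $\frac{(j-1)r+1}{jr+1}$ | $\frac1{jr+1}$ |
| $\mathsf J_j\to\mathsf N_j$ | $\frac j{jr+1}$ | $\frac j{jr+1}$ |
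| $\mathsf N_j\to\mathsf N_{j-1}$ | $1-\frac1j$ | $0$ |
| $\mathsf J_3\to\mathsf X$ | $\frac{2r+2}{3r+1}$ | $\frac2{3r+1}$ |
| $\mathsf X\to\mathsf J_1$ | $\frac12$ | $0$ |
| $\mathsf X\to\mathsf N_2$ | $\frac1{r+1}$ | $\frac1{r+1}$ |
| $\mathsf X\to\mathsf Y$ | $\frac{r+3}{2r+2}$ | $\frac1{r+1}$ |
| $\mathsf Y\to\mathsf J_0$ | $\frac1{r+3}$ | $\frac1{r+3}$ |

The standard results for a single tunneling operator [22,30] now give the current and the noise. For $q\ne0$, the backscattered current at the start of a transition and its zero-frequency noise are

$$
I_b\propto V^{2\Delta-1},\qquad S=2qI_b . \tag{21}
$$

The next plateau has $G'=G-q^2/\Delta$. Near it, the current in excess of $G'V$ obeys Eq. (21) with dimension $1/\Delta$ and charge $q/\Delta$.

At $\nu=3/7$ the list contains the cascade

$$
G=\tfrac37\to\tfrac13\to\tfrac15\to0,\qquad g^2=7\to6\to5\to1, \tag{22}
$$

with backscattered charges $2/7$, $1/3$ and $1/5$. Its first step requires the $2e/7$ amplitude to dominate. The plateau at $1/5$ is forbidden by the rule of Ref. [8], but it saturates Eq. (11). At $\nu=3/5$ the same cascade reads $3/5\to3/7\to3/13\to0$.

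### D. Direct transition

The Class [II] operator is relevant on every noiseless plateau with $0<G<1$. By Eq. (12), the current $j_1-\bar j_1$ is Gaussian in the vacuum. Its correlator is that of Eq. (1) with $\nu$ replaced by $2G$. Equation (2) then gives

$$
|\langle U(t)U^\dagger(0)\rangle|\propto t^{-2G}
$$

at long times, so the operator has dimension $G$. No such plateau survives to zero energy without tuning.

In Case [C] this operator drives the open Jain contact to $\mathsf N_m$, where the charge is reflected and the neutral modes are transmitted. Reference [8] left the current in this regime undetermined. By Eq. (20), the leading process that transfers charge on $\mathsf N_j$ has charge 1 and dimension $r+1/j$. Hence

$$
I\propto V^{2(r+1/j)-1},\qquad S=2I . \tag{23}
$$

The exponent is $2/\nu-1$ on $\mathsf N_m$. It rises to $2r+1$ as the neutral modes are pinned.

## V. SUMMARY: THE SELECTION RULE

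A noiseless conformal plateau has a rational conductance, whose denominator is bounded by the entropy of the contact through Eq. (11). For any tunneling at the contact, this gives the following selection rule for transitions that end on a noiseless plateau.

1. In a hierarchy with co-propagating modes, a transition from the plateau $\nu_j=n_j/D_j$ ends at $G\le\nu_{j-1}$, with a denominator smaller than $D_j$.
2. In a Jain state with $\chi=-1$, a transition from the open contact ends at $G\le G_{m-1}$, with $G/m$ a fraction of denominator smaller than $m(mp-1)$.

Both upper bounds on $G$ are attained. For $p=2$ and one relevant operator at a time, the plateaux are exactly the values $j/(jr+1)$ with $0\le j\le m$, together with $1/(r+3)$ when $m\ge3$.

The general rule is a necessary condition. We have not shown that every allowed fraction occurs; for instance, $G=1/4$ at $\nu=2/5$ remains undecided. Noisy fixed points are not constrained.

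The rule can be tested by measuring the conductance and the noise together. A plateau between $1/3$ and $2/5$ in the $\nu=2/5$ liquid, for example, must either be noisy or involve physics beyond a single coherent contact between unreconstructed edges.
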